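\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\let\eps\varepsilon
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Optimal $L^\infty$ bounds for spectral projectors on arbitrarily short intervals: the case of generic spheres of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
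\maketitle

\begin{abstract}
On a simple sphere of revolution, let $P_{\lambda,\delta}$ be the spectral projector of $\sqrt{-\Delta}$ on $[\lambda-\delta,\lambda+\delta]$. When the Weyl remainder is $O(\lambda^{2/3})$, Chabert and Colin de Verdi\`ere bounded the $L^2\to L^\infty$ norm of $P_{\lambda,\lambda^{-1/3}}$ by $\lambda^{5/12}$ away from the poles and the equator, and they conjectured the bound $\lambda^{1/3}$. For an explicit open and dense set of metrics, we prove the bound $(\lambda\delta)^{1/2}+\lambda^{5/12}\delta^{1/12}+\lambda^{1/4+\eps}$ for all $0\leq\delta\leq1$, equator included. Up to the $\eps$, it is optimal for every $\delta$. At $\delta=\lambda^{-1/3}$ it gives $\lambda^{7/18}$. At this bandwidth we also find the exact exponent of each metric in the set: it depends on Diophantine properties of the twistless tori, and it is $1/3$ for almost every metric. Under the Weyl hypothesis alone, we prove a bound for all $\delta$, which gives $\lambda^{1/4+\eps}$ for all eigenfunctions, and we construct a metric for which the exponent $5/12$ cannot be lowered.
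\end{abstract}

\section{Introduction}

Let $\Delta$ be the Laplace--Beltrami operator of a smooth metric on the $2$-sphere $\sphere$.

\begin{definition}
For $\lambda\geq1$, $0\leq\delta\leq1$ and a nonempty compact set $K\subset\sphere$, we set
\[
P_{\lambda,\delta}:=1_{[\lambda-\delta,\lambda+\delta]}(\sqrt{-\Delta}),\qquad
\|P_{\lambda,\delta}\|_K:=\|P_{\lambda,\delta}\|_{L^2(\sphere)\to L^\infty(K)}.
\]
\end{definition}

One always has $\|P_{\lambda,\delta}\|_K\lesssim\lambda^{1/2}$, and the problem is to find how much is gained as $\delta$ decreases.\footnote{We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Constants may depend on the metric, on $K$ and on $\eps$, but not on $\lambda$ or $\delta$. Also, $\langle x\rangle=1+|x|$ and $e(x)=e^{2i\pi x}$.} The extreme case $\delta=0$ is the sup-norm problem for eigenfunctions. We answer this question on generic simple spheres of revolution, in the whole range $0\leq\delta\leq1$.

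\subsection{Results for the spheres of revolution}

\begin{definition}
A smooth metric of revolution $ds^2+a(s)^2d\theta^2$, $s\in[0,L]$, on $\sphere$ is {\rm simple} if the only critical point of $a$ is a nondegenerate maximum. We rescale so that $\max a=1$. The {\rm action function} of the metric is the smooth even function
\[
G(\mu):=|\mu|+\frac1\pi\int_0^L\Big(1-\frac{\mu^2}{a(s)^2}\Big)_+^{1/2}ds,\qquad|\mu|\leq1 .
\]
A simple metric is {\rm nondegenerate} if $G''$ and $G'''$ have no common zero in $[-1,1]$.
\end{definition}

Let $\mathcal N(\lambda)$ be the number of eigenvalues of $\sqrt{-\Delta}$ in $[0,\lambda]$. Chabert and Colin de Verdi\`ere \cite[Theorem 1.1]{CC} considered simple metrics such that
\begin{equation}\label{weyl}
\mathcal N(\lambda)=c\lambda^2+O(\lambda^{2/3}).
\end{equation}
They proved that $\|P_{\lambda,\lambda^{-1/3}}\|_K\lesssim\lambda^{\frac12-\frac1{12}}$ if $K$ avoids the poles and the equator. They conjectured that this is not optimal, and that the norm has order $(\lambda\delta)^{1/2}$ down to $\delta=\lambda^{-1/3}$.

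Nondegenerate metrics satisfy \eqref{weyl}, and they are open and dense among simple metrics (Proposition \ref{prop:generic}). Our main result is the following.

\begin{theorem}\label{main}
Assume that the metric is nondegenerate and that $K$ contains no pole. For every $\eps>0$,
\begin{equation}\label{mainbound}
\|P_{\lambda,\delta}\|_K\lesssim(\lambda\delta)^{\frac12}+\lambda^{\frac5{12}}\delta^{\frac1{12}}+\lambda^{\frac14+\eps}
\qquad\forall\lambda\geq1,\ \forall\delta\in[0,1].
\end{equation}
In particular, $\|P_{\lambda,\lambda^{-1/3}}\|_K\lesssim\lambda^{\frac12-\frac19}$.

Conversely, there are a nondegenerate metric and a constant $C$ such that, if $K$ is a neighbourhood of the equator and $\lambda$ is large,
\begin{equation}\label{mainlower}
\sup_{|\lambda'-\lambda|\leq C}\|P_{\lambda',\delta}\|_K\gtrsim(\lambda\delta)^{\frac12}+\lambda^{\frac5{12}}\delta^{\frac1{12}}+\lambda^{\frac14}\qquad\forall\delta\in[0,1].
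\end{equation}
\end{theorem}

At the bandwidth $\lambda^{-1/3}$, we can compute for each nondegenerate metric the exponent
\[
\omega_K:=\limsup_{\lambda\to\infty}\frac{\log\|P_{\lambda,\lambda^{-1/3}}\|_K}{\log\lambda}.
\]
The \emph{irrationality exponent} of $\alpha\in\R$ is the supremum of the $t$ such that $|\alpha-p/q|\leq q^{-t}$ for infinitely many pairs of integers $p$ and $q\geq1$. It equals $2$ for almost every $\alpha$, and with this definition it is infinite for rational $\alpha$. Let $\tau\in[2,\infty]$ be the largest irrationality exponent of the numbers $G'(\mu)$ with $G''(\mu)=0$. If $G''$ has no zero, let $\tau=2$.

\begin{theorem}\label{exact}
Assume that the metric is nondegenerate and that $K$ contains no pole.
\begin{itemize}
\item If $\tau<8$, then $\|P_{\lambda,\delta}\|_K\lesssim(\lambda\delta)^{1/2}$ for $\lambda^{-1/3}\leq\delta\leq1$.
\item If the interior of $K$ contains $\{a=|\mu|\}$ for each zero $\mu$ of $G''$, then
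\[
\omega_K=\max\Big(\frac13,\ \frac7{18}-\frac4{9\tau}\Big).
\]
\end{itemize}
\end{theorem}

Thus the conjectured upper bound holds for almost every metric, in the sense of Proposition \ref{prop:generic}. It fails for the metric with $G=1+\alpha(2\mu^4-3\mu^2+1)$, where $\alpha\neq0$ is small and rational. Indeed $G''(1/2)=0$ and $G'(1/2)=-2\alpha$, so the exponent near $\{a=1/2\}$ is $7/18$.

Finally, we return to the exact hypothesis of \cite{CC}.

\begin{theorem}\label{thm:weyl}
Assume that the metric is simple and satisfies \eqref{weyl}, and that $K$ contains no pole. For every $\eps>0$,
\begin{equation}\label{weylbound}
\|P_{\lambda,\delta}\|_K\lesssim(\lambda\delta)^{\frac12}+\lambda^{\frac7{16}}\delta^{\frac1{16}}+\lambda^{\frac14+\eps}
\qquad\forall\lambda\geq1,\ \forall\delta\in[0,1].
\end{equation}
Moreover, there is such a metric for which $\omega_K=5/12$, with $K$ avoiding the poles and the equator.
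\end{theorem}

At $\delta=\lambda^{-1/3}$, the bound \eqref{weylbound} is that of \cite{CC}, extended to the equator. The last assertion shows that the exponent $5/12$ can only be lowered under an additional assumption, such as nondegeneracy. For eigenfunctions, no additional assumption is needed.

\begin{corollary}\label{cor}
For a simple metric satisfying \eqref{weyl} and $K$ containing no pole, every $L^2$-normalized solution of $-\Delta\phi=\lambda^2\phi$, $\lambda\geq1$, satisfies $\|\phi\|_{L^\infty(K)}\lesssim\lambda^{1/4+\eps}$.
\end{corollary}

When $K$ is a neighbourhood of the equator, the exponent $1/4$ is optimal for every simple metric, by Lemma \ref{lem:mass}. We do not know whether the $\eps$ can be removed. The Euclidean disk, which is also studied in \cite{CC}, is not considered here.

\subsection{The action function and the geodesic flow}

The geodesic flow is integrable, and its invariant tori in the unit cotangent bundle are labelled by the angular momentum $\mu\in\,]-1,1[$. The torus with label $\mu\neq0$ has actions $(G(\mu),\mu)$ and caustic $\{a=|\mu|\}$. The values $\mu=\pm1$ correspond to the equator. For $\mu>0$, the angle $\theta$ increases by $2\pi(1-G'(\mu))$ during one oscillation of a geodesic. So the zeros of $G''$ are the tori where the twist vanishes, and $\tau$ measures how close these tori are to being periodic. The following proposition is proved in the appendices.

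\begin{proposition}\label{prop:generic}
Nondegenerate metrics are open and dense among simple metrics for the $C^\infty$ topology, and they satisfy \eqref{weyl}. Every simple metric belongs to a smooth family with action functions $G+t(1-\mu^2)/2$, $|t|<t_0$. For almost every $t$, the corresponding metric is nondegenerate and has $\tau=2$.
\end{proposition}

\subsection{Earlier results}

The bound $\lambda^{1/2}$ follows from H\"ormander's pointwise Weyl law \cite{Hor}, and the case $\delta=1$ was settled for all $L^p$ norms by Sogge \cite{Sog}. We refer to \cite{Ger} for a survey of thin intervals. Polynomial gains for integrable geodesic flows were predicted by Bourgain \cite{Bou}.

For an open set of symmetric spheres of revolution satisfying a convexity assumption, Chabert \cite{Cha} proved the bound $(\lambda\delta)^{1/2}$ away from the poles for $\delta\geq\lambda^{-1/32}$. She studied $L^4$ norms in \cite{Cha4}. The closest work to ours is \cite{CC}, which gives the exponent $5/12$ in Corollary \ref{cor} away from the equator. For \emph{joint} eigenfunctions of $\Delta$ and $\partial_\theta$, the bound $\lambda^{1/4}$ is known, see Galkowski and Toth \cite{GT}. Corollary \ref{cor} says that multiplicities cost at most $\lambda^\eps$.

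The description of the joint spectrum and the generic validity of \eqref{weyl} are due to Colin de Verdi\`ere \cite{CdV}. A Diophantine condition on the twistless tori already appears in Bleher's work on the Weyl remainder \cite{Ble}.

\subsection{Ingredients and ideas for the proof}

As in \cite{CC}, we use a basis $\phi_{k,n}$ of joint eigenfunctions and the identity
\begin{equation}\label{id}
\|P_{\lambda,\delta}\|_K^2=\sup_{x\in K}\sum_{|\lambda_{k,n}-\lambda|\leq\delta}|\phi_{k,n}(x)|^2,
\end{equation}
and we bound each term by means of the distance from $x$ to the caustic. In \cite{CC}, the sum is then estimated from its total number of terms. We instead count the terms whose caustic is near $x$, at every scale. There are three further ingredients.
\begin{enumerate}
\item The terms correspond to integer points near the graph of $\lambda G(\cdot/\lambda)-1/2$. We isolate the points which accumulate on rational lines, in the spirit of the major arcs of Branton--Sargos \cite{BS} and Huxley--Sargos \cite{HS}, and we keep track of the denominators. These points give the middle terms of \eqref{mainbound} and \eqref{weylbound}.
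\item For $\delta<\lambda^{-1}$, we treat the other points by the determinant method of Bombieri and Pila \cite{BP}, applied to points near a curve as in \cite{Hux,HB}. A $9\times9$ determinant puts them on few conics, where divisor bounds apply.
\item The example in Theorem \ref{thm:weyl} has very degenerate periodic tori. Their contributions to the Weyl remainder form a telescoping sum, because of the Maslov shift $1/2$. Maslov indices were used to create cancellations in the wave trace of billiards by Koval and Vig \cite{KV}.
\end{enumerate}

\section{Upper bounds on simple spheres of revolution}

From now on, the metric is simple and $\lambda$ is large.

\subsection{First results}

\subsubsection{The joint spectrum}

We use the following result of \cite[Section 6]{CdV}; see also \cite[Section 2]{Cha} and \cite[Proposition 2.1]{CC}.

\begin{proposition}\label{prop:spec}
There is an orthonormal basis of eigenfunctions $\phi_{k,n}=u_{k,n}(s)e^{in\theta}$, indexed by the integers $|n|\leq k$, with $u_{k,n}$ real. The eigenvalues of $-\Delta$ are $\lambda_{k,n}^2=F(k+\frac12,n)$, where $F\sim F_2+F_0+F_{-1}+\cdots$ is a classical elliptic symbol on $\R^2$ with no term of order $1$. Moreover, $F_2(G(\mu),\mu)=1$ and $\partial_1F_2(G(\mu),\mu)>0$ for $|\mu|\leq1$.
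\end{proposition}

Euler's identity gives $G-\mu G'=2/\partial_1F_2>0$. Since $G(\pm1)=1$ and $\sqrt F-\sqrt{F_2}$ has order $-1$, there is $c>0$ such that
\begin{equation}\label{gap}
\lambda_{k,n}\geq|n|+c\qquad\text{for large }k.
\end{equation}
By the implicit function theorem, there is a function $G_\lambda=G+O(\lambda^{-2})$ in $C^\infty([-1,1])$ such that $F(\lambda G_\lambda(\mu),\lambda\mu)=\lambda^2$. Set $f_\lambda(x):=\lambda G_\lambda(x/\lambda)-\frac12$. Then
\begin{equation}\label{lattice}
|\lambda_{k,n}-\lambda|\simeq|k-f_\lambda(n)|\qquad\text{for }|n|\leq\min(k,\lambda).
\end{equation}
As $G\geq|\mu|$, any integer $k$ with $|k-f_\lambda(n)|\leq1/4$ satisfies $k\geq|n|$.

\subsubsection{Caustics and uniform BKW estimates}

The next proposition is the caustic estimate of \cite{CC}, made uniform up to the equator.

\begin{proposition}\label{prop:bkw}
If $K$ contains no pole, $(s,\theta)\in K$ and $\nu=\lambda_{k,n}$ is large, then
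\[
|\phi_{k,n}(s,\theta)|^2\lesssim\nu^{1/2}\big\langle|n|-\nu a(s)\big\rangle^{-1/2}.
\]
\end{proposition}

\begin{proof}
We use the variable $t\in\R$ with $dt=ds/a$ and $t=0$ on the equator. Then $u=u_{k,n}$ satisfies
\[
u''+Vu=0,\qquad V=\nu^2a^2-n^2\leq V(0)a^2,\qquad\int a^2u^2dt=\frac1{2\pi}.
\]
The energy $\cE=u'^2+Vu^2$ satisfies $\cE'=V'u^2$ and tends to $0$ at $\pm\infty$. Hence it is nonnegative and it decreases away from $0$. Also, $\int\cE=2\int Vu^2\lesssim V(0)$.

Suppose that $|n|\leq c_K\nu$, with $c_K$ small. On a fixed interval covering $K$ we have $V\simeq\nu^2$ and $|\cE'|\lesssim\cE$. So $\cE\lesssim\nu^2$ and $u^2\lesssim1$ there, which is enough.

Suppose now that $|n|\geq c_K\nu$. We treat $t\geq0$, the other side being identical. The positive zero $t_+$ of $V$ is bounded. On $[0,t_+]$, with $d=t_+-t$,
\[
-V'\simeq\nu^2t,\qquad|V''|\lesssim\nu^2,\qquad V\simeq\nu^2t_+d.
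\]
By \eqref{gap}, $V(0)\gtrsim\nu$. Thus $\rho:=(\nu^2t_+)^{-1/3}\lesssim\nu^{-1/2}\lesssim t_+$. On $[0,t_+/2]$ we have $|\cE'|\lesssim\cE/t_+$, so $\cE(0)\lesssim V(0)/t_+$. This means that
\[
A:=V(0)^{-1/2}\cE(0)\lesssim\nu .
\]
On $[0,t_+[$, a direct computation gives
\[
\Big(V^{-1/2}\cE+\tfrac12V'V^{-3/2}uu'\Big)'=\tfrac12\big(V'V^{-3/2}\big)'uu'.
\]
Here $|uu'|\leq V^{-1/2}\cE$, $|V'|V^{-3/2}\lesssim(\rho/d)^{3/2}$ and $|(V'V^{-3/2})'|\lesssim\rho^{3/2}d^{-5/2}$. For $C$ large, Gronwall's lemma yields
\begin{equation}\label{adiab}
V^{-1/2}\cE\simeq A\qquad\text{on }[0,t_1],\quad t_1:=\max(0,t_+-C\rho).
\end{equation}
Since $V(t_1)\simeq\rho^{-2}$, we get $u(t_1)^2\lesssim A\rho$. On $[t_1,t_+]$ we have $u'^2\leq\cE(t_1)\lesssim A/\rho$, hence $u^2\lesssim A\rho$. Beyond $t_+$, we have $u''=|V|u$ and $u\to0$, so $|u|$ and $|u'|$ decrease. There $\cE\geq0$ gives $|V|^{1/2}u^2\leq|uu'|\lesssim A$. Altogether,
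\begin{equation}\label{ubound}
u^2\lesssim A\min\big(\nu^{-1/2},|V|^{-1/2}\big)\qquad\text{on }\R.
\end{equation}
We conclude with $A\lesssim\nu$ and $|V|\gtrsim\nu\big||n|-\nu a\big|$.
\end{proof}

For the lower bounds we need a converse on average.

\begin{lemma}\label{lem:mass}
Let $\mu_0$ be equal to $1$, or stay in a compact subset of $]0,1[$. Let $\eta>0$ be small and $\nu=\lambda_{k,n}$ be large. Assume that $|n/\nu-\mu_0|\leq\eta$ and, if $\mu_0<1$, that $\eta\geq\nu^{-1/2}$. Then the mean of $|\phi_{k,n}|^2$ is $\gtrsim\eta^{-1/2}$ on a zone which depends only on $\mu_0$ and $\eta$, and which shrinks to a parallel in $\{a=\mu_0\}$ as $\eta\to0$.
\end{lemma}

\begin{proof}
If $\mu_0=1$, then $n^2\int(1-a^2)u^2=V(0)\int a^2u^2-\int u'^2\lesssim\nu^2\eta$. Hence half of the mass lies in the zone $|t|\leq C\eta^{1/2}$.

If $\mu_0<1$, then \eqref{ubound} gives $1\lesssim A\int a^2|V|^{-1/2}\lesssim A/\nu$, so $A\simeq\nu$. Let $t_0>0$ satisfy $a(t_0)=\mu_0$, and let $Z=[t_0-2C\eta,t_0-C\eta]$ with $C$ large. On $Z$ we have $V\simeq V_*:=\nu^2\eta$, and $\cE\simeq\nu^2\eta^{1/2}$ by \eqref{adiab}. Since $|Z|\geq V_*^{-1/2}$, interpolation gives
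\[
\int_Zu'^2\lesssim V_*\int_Zu^2+V_*^{-1}\int_Zu''^2\lesssim V_*\int_Zu^2 .
\]
Therefore $\int_Zu^2\gtrsim V_*^{-1}\int_Z\cE\simeq|Z|\eta^{-1/2}$.
\end{proof}

\subsubsection{Flat intervals of the action function}

\begin{definition}
Let $h>0$ and let $q\geq1$ be an integer. An interval $I$ is {\rm $(h,q)$-flat} for a function $f$ if, for some $p\in\Z$, the oscillation of $f(x)-px/q$ on $I$ is at most $h$.
\end{definition}

Flat intervals produce clusters of eigenvalues.

\begin{lemma}\label{lem:res}
Let $I$ be $(h,q)$-flat for $G$, with $h$ small and $h\leq|I|^2$. There is $\lambda\simeq h^{-3/4}$ such that, for every $n\in q\Z\cap\lambda I$, some $k\geq|n|$ satisfies $|\lambda_{k,n}-\lambda|\leq\lambda^{-1/3}$.
\end{lemma}

\begin{proof}
There is $\xi\in I$ with $|G'(\xi)-p/q|\leq h/|I|\leq h^{1/2}$. Since $G-\mu G'>0$, we get $T:=G(\xi)-p\xi/q\simeq1$. For a small constant $c$, choose $\lambda=ch^{-3/4}+O(1)$ with $\lambda T-\frac12\in\Z$. Then $k=\lambda T-\frac12+pn/q$ is an integer, and $|k-f_\lambda(n)|\leq\lambda h+O(\lambda^{-1})\lesssim c^{4/3}\lambda^{-1/3}$. We conclude by \eqref{lattice}.
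\end{proof}

The hypotheses of the three theorems enter the upper bounds only through the next lemma.

\begin{lemma}\label{lem:flat}
In each of the following cases there is $b\in\,]1,2[$ such that every $(h,q)$-flat interval $I$ for $G_\lambda$, with $h\leq1$, satisfies $|I|\lesssim q^bh^\beta$.
\begin{enumerate}
\item[(i)] The metric is nondegenerate and $\beta=1/3$.
\item[(ii)] The metric is nondegenerate, $h\geq\lambda^{-2}$, and $\beta=1/3+\vartheta/6$ for a fixed $\vartheta\in\,]0,1]$ with $\vartheta\tau<8$.
\item[(iii)] The metric satisfies \eqref{weyl}, $h\geq\lambda^{-4+\eps}$, and $\beta=1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a subinterval of length $\gtrsim|I|$, one of $|G_\lambda''|$ and $|G_\lambda'''|$ is bounded below. Taking finite differences gives $|I|^3\lesssim h$.

(ii) The interval is $(Ch,q)$-flat for $G$. If $G''$ has no zero, then $|I|\lesssim h^{1/2}$. Otherwise, let $d$ be the maximum on $I$ of the distance to the finite set $\{G''=0\}$. Then $d\gtrsim|I|$, and $|G''|\gtrsim d$ on a subinterval of length $\gtrsim|I|$. Hence $d|I|^2\lesssim h$. For some $\xi\in I$ and some zero $\mu_0$ of $G''$, we have $|G'(\xi)-p/q|\lesssim h/|I|$ and $|G'(\xi)-G'(\mu_0)|\lesssim d^2$. Choose $\tau'>\tau$ with $\vartheta\tau'<8$. Using $|I|^3\lesssim h$, we find
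\[
q^{-\tau'}\lesssim|G'(\mu_0)-p/q|\lesssim d^2+h/|I|\lesssim h^2/|I|^4 .
\]
So $|I|\lesssim q^{\tau'/4}h^{1/2}$. A geometric mean with (i) gives $|I|\lesssim q^{\vartheta\tau'/4}h^\beta$.

(iii) By \eqref{weyl}, the window in Lemma \ref{lem:res} contains $O(h^{-1/2})$ eigenvalues. So an $(h,q)$-flat interval for $G$ satisfies $h^{-3/4}|I|/q\lesssim h^{-1/2}$, that is,
\begin{equation}\label{quarter}
|I|\lesssim qh^{1/4}.
\end{equation}
This bound is trivial when the hypotheses of Lemma \ref{lem:res} fail. It also holds for $G_\lambda$ if $h\geq\lambda^{-2}$.

Assume now that $h<\lambda^{-2}$, and set $\gamma=\eps/100$ and $b=2-\gamma$. If $q\geq\lambda^{1/2-\gamma}$, then $q^bh^{1/4}\geq1$ and we are done. Otherwise $y:=q\lambda^{-1/2}\leq\lambda^{-\gamma}$. By \eqref{quarter}, $I$ is contained in an interval $I'$ of length $Cy$ which is not $(\lambda^{-2},q)$-flat for $G_\lambda$. On $I'$, the function $G_\lambda-p\mu/q$ is within $O(\lambda^{-4})$ of its Taylor polynomial of degree $\lceil4/\gamma\rceil$ at a point of $I$. Let $c_j$ be the coefficients of this polynomial. Then $|c_j||I|^j\lesssim h$ for all $j\geq1$, while $|c_j|y^j\gtrsim\lambda^{-2}$ for some $j\geq1$. For this $j$,
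\[
|I|\lesssim y(\lambda^2h)^{1/j}.
\]
If $j\leq4$, the right-hand side is at most $qh^{1/4}$. If $j\geq5$, then $|c_j|\lesssim1$, so $y\lambda^{2/j}\gtrsim1$. Multiplying by $(y\lambda^{2/j})^{1-\gamma}$ and using $\lambda^4h\geq\lambda^\eps$, we get
\[
|I|\lesssim y^b(\lambda^4h)^{1/j}\leq q^b\lambda^{-1+\gamma/2}(\lambda^4h)^{1/5}\leq q^bh^{1/4}.\qedhere
\]
\end{proof}

\subsection{Counting estimates}

For a function $f$ on an interval $J$ and $0<\delta<1/2$, let
\[
S(J,\delta):=\{(n,k)\in\Z^2:\ n\in J,\ |k-f(n)|\leq\delta\}.
\]

\begin{proposition}\label{prop:count}
Assume that $|f^{(j)}|\leq C_j\lambda^{1-j}$ on $[-\lambda,\lambda]$ for all $j\geq0$. Let $\lambda^{-3}\leq\delta\leq1/10$, $1<b<2$ and $0<\ell\leq C\lambda^{3/4}$. Assume that, for all $q$, every $(10\delta,q)$-flat interval for $f$ has length at most $q^b\ell$. Then, uniformly in $x_0\in\R$,
\[
\sum_{(n,k)\in S([-\lambda,\lambda],\delta)}\langle n-x_0\rangle^{-1/2}\lesssim\lambda^{1/2}\delta+\ell^{1/2}+\min\big(\lambda^{1/6},(\lambda^2\delta)^{1/6}+\lambda^\eps\big).
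\]
The constant depends only on $(C_j)$, $C$, $b$ and $\eps$.
\end{proposition}

We first prove two lemmas on intervals where $f''$ has a fixed size.

\begin{lemma}\label{lem:lines}
Assume that $0<\kappa\leq|f''|\leq2\kappa$ on $J$, and set $w=(\delta/\kappa)^{1/2}$. There is a set $S'\subset S(J,\delta)$, whose abscissas are $3w$-separated, such that
\[
\#S(J,\delta)\lesssim\#S'+\delta|J|+\sup\big\{|I|/q:\ I\subset J\text{ is }(4\delta,q)\text{-flat for }f\big\}.
\]
\end{lemma}

\begin{proof}
Cut $J$ into cells of length $w$, the last one being possibly shorter. Choose the class of indices modulo $4$ with the most occupied cells, and form $S'$ by taking one point in each of these cells. If an occupied cell $Q$ carries $R_Q+1$ points, it remains to bound $\sum R_Q$.

Within a cell, $f$ differs from each of its chords by at most $\delta/4$. So the points over $Q$ lie in a parallelogram of area $O(\delta|Q|)$. If they are not collinear, Pick's formula gives $R_Q\lesssim\delta|Q|$.

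Suppose that $R_Q\geq1$ and that the points lie on a line of reduced slope $p/q$. The extreme abscissas are at least $qR_Q$ apart, so $qR_Q\leq|Q|\leq w$. Between them, $f$ is within $2\delta$ of the line. By the mean value theorem,
\begin{equation}\label{slope}
|f'-p/q|\leq\frac{2\delta}{qR_Q}+2\kappa w\leq\frac{4\delta}{qR_Q}\qquad\text{on }Q.
\end{equation}
If $q\geq1/(16\delta)$, then again $R_Q\lesssim\delta|Q|$. List the other slopes which occur as $p_i/q_i$, with $q_0\leq q_1\leq\cdots$.

By \eqref{slope}, the first $i+1$ slopes give $i+1$ values of $f'$ which are $1/(2q_i^2)$-separated. Hence $i\leq4\kappa|J|q_i^2$, and
\[
1\leq(w/q_i)^2\leq4\delta|J|/i\qquad\text{for }i\geq1.
\]
By \eqref{slope} again, for $1\leq R\leq w/q_i$, the cells of slope $p_i/q_i$ with $R_Q\geq R$ lie in an interval of length $8w^2/(q_iR)$. So there are at most $9w/(q_iR)$ of them. Summing over $R$, we see that this slope contributes $O((w/q_i)^{3/2})$. All the slopes with $i\geq1$ therefore contribute
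\[
\lesssim\sum_{1\leq i\leq4\delta|J|}(\delta|J|/i)^{3/4}\lesssim\delta|J|.
\]

Finally, let $g=f-p_0x/q_0$. The contribution of the slope $p_0/q_0$ is at most $1/q_0$ times the measure of $\{x\in J:\dist(g(x),q_0^{-1}\Z)\leq2\delta\}$. Split $J$ into at most two intervals on which $g$ and $|g'|$ are monotone. In each of them, order the components of this set in the direction of increasing $|g'|$. The first one is $(4\delta,q_0)$-flat. Each other one follows a gap on which $g$ varies by at least $1/(2q_0)$ with a smaller derivative. Its length is thus at most $8q_0\delta$ times that of the gap. This gives the last two terms of the claimed bound.
\end{proof}

\begin{lemma}\label{lem:det}
In Lemma \ref{lem:lines}, $\#S'\lesssim1+|J|\kappa^{1/3}$. Assume moreover that $\delta\leq\lambda^{-1}$, that $J\subset[-\lambda,\lambda]$, that $|f^{(j)}|\lesssim\lambda^{1-j}$ for $0\leq j\leq6$, and that $|J|\leq M$ and $|f'''|\lesssim\kappa/M$ for some $M\in[1,\lambda]$. Then
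\[
\#S'\lesssim\lambda^\eps M^{1/2}(1+\lambda^2\delta)^{1/9}.
\]
\end{lemma}

\begin{proof}
Take three points of $S'$, with gaps $g_1,g_2\geq3w$ between consecutive abscissas. Let $D$ be the second divided difference of their ordinates. For some $\xi$ between the extreme abscissas,
\begin{equation}\label{divdiff}
|D-f''(\xi)/2|\leq\frac{2\delta}{g_1g_2}\leq\frac{2\kappa}9 .
\end{equation}
So $D$ has the sign of $f''$ and $|D|\simeq\kappa$. In particular, no three points of $S'$ are collinear. Since $g_1g_2(g_1+g_2)D$ is a nonzero integer,
\begin{equation}\label{jarnik}
g_1g_2(g_1+g_2)\gtrsim\kappa^{-1}.
\end{equation}
This is Jarn\'{\i}k's classical argument, and it proves the first bound.

For the second bound, write $\max(1,\lambda^2\delta)=\lambda^\zeta$ with $\zeta\in[0,1]$, and set $N=M^{1/2}\lambda^{-\zeta/9-\eps}$. As $\eps$ is arbitrarily small, it is enough to prove that the set $\mathcal P$ of points of $S'$ over an interval of length $N$ has $O(\lambda^\eps)$ elements. We may assume that $N\geq1$.

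\smallskip
\emph{Step 1: all but at most nine points of $\mathcal P$ lie on a curve of degree at most $2$.} Fix $x_*$ in the interval, and let $T(u)$ be the Taylor polynomial of degree $5$ of $f(x_*+\lambda u)/\lambda$. Its coefficients are bounded. Each $(x,y)\in\mathcal P$ can be written
\[
x=x_*+\lambda u,\qquad y=\lambda(T(u)+v),\qquad|u|\leq\lambda^{-\frac12-\frac\zeta9-\eps},\qquad|v|\lesssim\lambda^{\zeta-3}.
\]
Take the six monomials in $x,y$ of degree at most $2$, and any three monomials of degree $3$. The sum of their degrees is $17$. The determinant of their values at nine points of $\mathcal P$ is an integer. By multilinearity, it is $\lambda^{17}$ times a bounded linear combination of determinants of nine distinct monomials $u^iv^j$. For nine distinct pairs $(i,j)$ of nonnegative integers,
\[
\sum\Big(i\big(\tfrac12+\tfrac\zeta9\big)+j(3-\zeta)\Big)\geq17 .
\]
Indeed, the left-hand side is affine in $\zeta$, and its values at $\zeta=0$ and $\zeta=1$ are
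\begin{align*}
\tfrac12\sum(i+6j)&\geq\tfrac12(0+1+2+3+4+5+6+6+7)=17,\\
\tfrac1{18}\sum(11i+36j)&\geq\tfrac1{18}(0+11+22+33+36+44+47+55+58)=17 .
\end{align*}
If some $i$ is nonzero we gain a further factor $\lambda^{-\eps}$, and otherwise $\sum j\geq36$. So the integer determinant is $O(\lambda^{-\eps})$, and it vanishes.

Suppose that no nonzero polynomial of degree at most $2$ vanishes on $\mathcal P$. As functions on $\mathcal P$, any three of the four cubic monomials are then dependent modulo the monomials of lower degree. So two independent polynomials of degree $3$ vanish on $\mathcal P$. Their greatest common divisor has degree at most $2$. By B\'ezout's theorem, it vanishes at all but at most nine points of $\mathcal P$.

\smallskip
\emph{Step 2: ellipses and hyperbolas.} We may assume that the curve of Step 1 contains at least eight points of $\mathcal P$. Since no three are collinear, it is a nondegenerate conic. It is determined by five of the points, so it has integer coefficients of size $\lambda^{O(1)}$. If it is not a parabola, completing squares maps our points injectively to integer solutions of an equation $X^2-dY^2=m$, where $dm\neq0$ and all the integers are of size $\lambda^{O(1)}$. It is classical that there are $O(\lambda^\eps)$ such solutions \cite[Lemma 3.5]{VW}.

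\smallskip
\emph{Step 3: parabolas.} In suitable affine coordinates $(t,z)$ of the lattice $\Z^2$, centered at one of the points, the parabola is
\[
mz=t(At+B),\qquad A\neq0,\qquad\gcd(m,A,B)=1,\qquad1\leq m\leq\lambda^{O(1)}.
\]
In the original coordinates it is parametrized by polynomials $(x(t),y(t))$ of degree at most $2$, with $|x''|+|y''|\geq2/m$. Discarding at most half of the points, we may assume that their parameters are $t_1<\dots<t_r$, $r\geq4$, and that $x'$ does not change sign on $[t_1,t_r]$. Reversing $t$ if needed, $|x'|$ is nondecreasing there. Let $Y=t_r-t_1$. We claim that $Y^2\lesssim m$.

Set $u_{ij}=|x(t_i)-x(t_j)|/|t_i-t_j|=|x'(\frac{t_i+t_j}2)|$, and let $W$ be the constant $x'y''-y'x''$. Computing the area of a triangle in two ways, we see that the second divided differences satisfy
\[
2|D_{ijl}|=\frac{|W|}{u_{ij}u_{jl}u_{il}}.
\]
By \eqref{divdiff}, \eqref{jarnik} and the bound on $f'''$, any two of them differ by $O(\kappa N/M+\kappa\delta N)=O(\kappa/N)$. Hence
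\[
\frac{u_{2r}}{u_{12}}\cdot\frac{u_{3r}}{u_{13}}=\frac{D_{123}}{D_{23r}}=1+O(1/N).
\]
Both factors are at least $1$. Moreover $u_{2r}-u_{12}=|x''|Y/2$ and $u_{12}\leq u_{1r}\leq N/Y$. It follows that $|x''|\lesssim Y^{-2}$ and $u_{2r}\lesssim u_{1r}$. The formula for $D_{12r}$ then gives $|W|\lesssim\kappa u_{1r}^3$. At $(t_1+t_r)/2$ we have $|x'|=u_{1r}$, and $y'/x'$ is the slope of a chord between points of $\mathcal P$, so it is bounded. Since $\kappa N^2\lesssim1$, we obtain $|y''|\lesssim\kappa u_{1r}^2+|x''|\lesssim Y^{-2}$. This proves the claim.

For each integer point of the parabola, there is a factorization $m=m_1m_2$ with $m_1\mid t$ and $m_2\mid At+B$. This forces $\gcd(A,m_2)=1$. So the factorization determines $t$ modulo $\max(m_1,m_2)\geq m^{1/2}\gtrsim Y$, and it accounts for $O(1)$ points. The divisor bound gives $r\lesssim\lambda^\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
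Let $\gamma>0$ be small in terms of $b$ and $\eps$. Cut $[-\lambda,\lambda]$ into $O(\lambda^\gamma)$ blocks of length $\simeq\lambda^{1-\gamma}$. On each block, replace $f$ by a Taylor polynomial of degree $\lceil5/\gamma\rceil$, slightly perturbed if needed so that it is not affine. The error is at most $\delta$, and the bounds on the derivatives persist. It is enough to count the points within $2\delta$ of this polynomial, which we still call $f$. Its $(8\delta,q)$-flat intervals in the block have length at most $q^b\ell$.

For a given block, let $Z$ consist of $x_0$ and of the real parts of the complex roots of $f''$. The integers within distance $1$ of $Z$ contribute $O(\lambda^\gamma)$ in total. Split the rest of the block according to the distance to $Z$. We obtain intervals $J$, each with a dyadic number $M\in[1,\lambda^{1-\gamma}]$, such that $\dist(J,Z)\geq M$ and $|J|\leq cM$, and each $M$ is used $O(1)$ times in the block. On $J$ we have $|f'''/f''|\lesssim1/M$. For $c$ small, it follows that $\kappa\leq|f''|\leq2\kappa$ on $J$, with $0<\kappa\lesssim\lambda^{-1}$. The weight $\langle n-x_0\rangle^{-1/2}$ is comparable to a constant on $J$, and it is at most $M^{-1/2}$. We apply Lemma \ref{lem:lines} to each $S(J,2\delta)$ and sum the three terms with these weights.

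The terms $\delta|J|$ give $O(\lambda^{1/2}\delta)$.

By the first bound of Lemma \ref{lem:det}, the sets $S'$ give $O(\lambda^{1/6})$. This is enough if $2\delta>\lambda^{-1}$. Otherwise, by the second bound and Young's inequality, they also give
\[
\lesssim\lambda^{2\gamma}(1+\lambda^2\delta)^{1/9}\lesssim(\lambda^2\delta)^{1/6}+\lambda^{6\gamma}.
\]

A flat interval $I\subset J$ has $q\geq(|I|/\ell)^{1/b}$, so $|I|/q\leq\min(M,M^{1-1/b}\ell^{1/b})$. Since $b<2$, each of the $O(1)$ blocks within $\lambda^{1-\gamma}$ of $x_0$ gives
\[
\lesssim\sum_{M\text{ dyadic}}M^{-1/2}\min(M,M^{1-1/b}\ell^{1/b})\lesssim\ell^{1/2}.
\]
On the other blocks, the weight is at most $\lambda^{-(1-\gamma)/2}$. Since $b>1$, they give in total $O\big(\lambda^\gamma\ell^{1/2}(\ell\lambda^{\gamma-1})^{1/b-1/2}\big)$. As $\ell\lesssim\lambda^{3/4}$, this is $O(\ell^{1/2})$ for $\gamma$ small.
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{main}, \ref{exact} and \ref{thm:weyl}}

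By \eqref{id}, the squared norm is increasing and subadditive in the window. So we may assume that $\lambda^{-3+\eps}\leq\delta\leq c$, with $c$ small. By \eqref{gap} and \eqref{lattice}, the terms of \eqref{id} then satisfy $|n|\leq\lambda$ and $|k-f_\lambda(n)|\leq C\delta$. By Proposition \ref{prop:bkw}, each of them is
\[
\lesssim\lambda^{1/2}\sum_\pm\langle n\pm\lambda a(s)\rangle^{-1/2}.
\]
In each case of Lemma \ref{lem:flat}, Proposition \ref{prop:count} applies to $f_\lambda$ and $C\delta$, with $\ell\simeq\lambda(\delta/\lambda)^\beta$. We obtain
\[
\|P_{\lambda,\delta}\|_K^2\lesssim\lambda\delta+\lambda(\delta/\lambda)^{\beta/2}+\min\big(\lambda^{2/3},\lambda^{5/6}\delta^{1/6}+\lambda^{1/2+\eps}\big).
\]
Case (i) gives \eqref{mainbound}. Case (iii) gives \eqref{weylbound}, since $\lambda^{5/6}\delta^{1/6}\leq\lambda^{7/8}\delta^{1/8}$.

If $\tau<8$, case (ii) with $\vartheta=1$ gives the bound $\lambda\delta+\lambda^{3/4}\delta^{1/4}+\lambda^{2/3}$, which is $O(\lambda\delta)$ for $\delta\geq\lambda^{-1/3}$. If $8\leq\tau<\infty$, case (ii) gives $\omega_K\leq(7-\vartheta)/18$, and we let $\vartheta$ tend to $8/\tau$. If $\tau=\infty$, then \eqref{mainbound} gives $\omega_K\leq7/18$.\qed

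\section{Lower bounds for nondegenerate metrics}

By the pointwise Weyl law \cite{Hor}, $\sum_{|\lambda_{k,n}-\lambda|\leq C}|\phi_{k,n}(x)|^2\gtrsim\lambda$ if $C$ is large. The pigeonhole principle gives, for every metric,
\begin{equation}\label{pigeon}
\sup_{|\lambda'-\lambda|\leq C}\|P_{\lambda',\delta}\|_K^2\gtrsim\lambda\delta .
\end{equation}
In particular, $\omega_K\geq1/3$.

\subsection{End of the proof of Theorem \ref{main}}

Let $G=1+\alpha(\mu^4-6\mu^2+5)$, with $\alpha\neq0$ small and rational. By Appendix \ref{app:metrics}, this is the action function of a simple metric. It is nondegenerate, $G''(1)=0$, and $G'(1)=-8\alpha=:p/q$.

Take $\lambda=\lambda_{m,m}=m+O(1)$, so that $f_\lambda(m)=m$. We have $f_\lambda'(x)-p/q=O(\lambda^{-2}\langle m-x\rangle^2)$, hence
\[
|f_\lambda(m-jq)-(m-jp)|\lesssim j^3\lambda^{-2}\qquad\text{for integers }0\leq j\leq m/q.
\]
By \eqref{lattice}, the range of $P_{\lambda,\delta}$ contains $X\simeq1+(\lambda^2\delta)^{1/3}$ functions $\phi_{k,n}$ with $1-n/\lambda_{k,n}\lesssim X/\lambda$. Averaging the sum in \eqref{id} over the zone of Lemma \ref{lem:mass}, with $\mu_0=1$, we get
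\[
\|P_{\lambda,\delta}\|_K^2\gtrsim X(\lambda/X)^{1/2}\simeq\lambda^{1/2}+\lambda^{5/6}\delta^{1/6}.
\]
Together with \eqref{pigeon}, this proves \eqref{mainlower}.\qed

\subsection{End of the proof of Theorem \ref{exact}}

Let $I$, $h$, $q$ and $\lambda$ be as in Lemma \ref{lem:res}. Suppose that $I$ is short, that it contains a point $\mu_0$ as in Lemma \ref{lem:mass}, and that $|I|\geq\max(\lambda^{-1/2},2q/\lambda)$. If $K$ contains a fixed neighbourhood of $\{a=\mu_0\}$, the two lemmas give
\begin{equation}\label{reslower}
\|P_{\lambda,\lambda^{-1/3}}\|_K^2\gtrsim\frac{\lambda|I|}q\,|I|^{-1/2}=\frac{\lambda|I|^{1/2}}q .
\end{equation}

In view of \eqref{pigeon}, we may assume that $\tau>8$. Let $8<\tau'<\tau$. For some zero $\mu_0$ of $G''$, the inequality $|G'(\mu_0)-p/q|\leq q^{-\tau'}$ has solutions with $q$ arbitrarily large. Since $G$ is even, $G'''(0)=0$. So $\mu_0\neq0$, and we may take $\mu_0>0$. With $\eta=q^{-\tau'/2}$, the interval $[\mu_0-\eta,\mu_0]$ is $(C\eta^3,q)$-flat for $G$. Hence \eqref{reslower} applies with $\lambda\simeq\eta^{-9/4}$, and it gives
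\[
\|P_{\lambda,\lambda^{-1/3}}\|_K^2\gtrsim\lambda\eta^{\frac12+\frac2{\tau'}}\simeq\lambda^{\frac79-\frac8{9\tau'}}.
\]
We let $\tau'$ tend to $\tau$.\qed

\section{A metric for which the exponent $5/12$ is optimal}

We now prove the last assertion of Theorem \ref{thm:weyl}. We construct an action function which nearly saturates \eqref{quarter} and still satisfies \eqref{weyl}.

\subsection{Choice of the slopes}

Fix a small number with continued fraction $\alpha=[0;A,2,2,2,\dots]$. In this section, constants may depend on $\alpha$, and $\|x\|$ is the distance from $x$ to $\Z$. We call $\beta$ \emph{tame} if $\|r\beta\|\geq c_0r^{-3/2}$ for all integers $r\geq1$ with $r\beta\notin\Z$. Here $c_0>0$ is a small enough constant; in particular $\pm\alpha$ are tame.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item[(i)] For small $\sigma>0$, there are tame irrationals $\alpha_\pm$ with $\sigma\lesssim\pm(\alpha_\pm-\alpha)\leq\sigma/3$.
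\item[(ii)] For large $X$, there is a tame reduced fraction $p/q=\alpha+O(X^{-4/3})$ such that $q=X+O(X^{2/3})$ has a prescribed parity.
\item[(iii)] If $\beta$ is tame, then $\sum_{r\leq H,\ r\beta\notin\Z}r^{-1}\|r\beta\|^{-1/2}\lesssim H^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Change one partial quotient of $\alpha$ into $1$ or $3$. This gives two numbers with bounded partial quotients, one on each side of $\alpha$. Their distance to $\alpha$ is $\simeq q'^{-2}$, where $q'$ is the denominator of the preceding convergent, and these denominators grow geometrically.

(ii) Take consecutive convergents $p''/q''$ and $p'/q'$ of $\alpha$, with $q'$ odd and $q'\simeq X^{2/3}$. Set $(p,q)=l(p',q')+(p'',q'')$, where the positive integer $l$ is chosen to give the required size and parity. This fraction is reduced and lies between the two convergents. For $r\leq cX^{2/3}$, comparison with $\alpha$ gives $\|rp/q\|\gtrsim1/r$. For larger $r$ not divisible by $q$, we have $\|rp/q\|\geq1/q\gtrsim r^{-3/2}$.

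(iii) It is enough to show that the sum of $\|r\beta\|^{-1/2}$ over $r\leq R$, $r\beta\notin\Z$, is $O(R^{5/4})$. If $\beta$ is rational with denominator at most $R$, it is $O(R)$ by periodicity. Otherwise the points $r\beta$, $0\leq r\leq R$, are $c_0R^{-3/2}$-separated modulo $1$, and the sum is $\lesssim\sum_{i\leq R}(iR^{-3/2})^{-1/2}\lesssim R^{5/4}$.
\end{proof}

\subsection{Construction of the action function}

Let $\varphi$ be a smooth even function of integral $1$, supported in $[-1,1]$, which is positive and decreasing on $[0,1[$. Write $\varphi_w=w^{-1}\varphi(\cdot/w)$. Let $\chi$ be smooth, equal to $1$ on $[-\frac32,\frac32]$ and supported in $[-\frac52,\frac52]$. We start from $(1-\alpha+\alpha|\mu|)*\varphi_{1/4}$, which equals $\Lambda(\mu):=1-\alpha+\alpha\mu$ for $\mu\geq1/4$.

For each integer $m\geq m_0$, with $m_0$ large, we modify this function in $U_m=[\frac12+2^{-m},\frac12+2^{1-m}[$, and symmetrically in $-U_m$. Omitting the index $m$, we set
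\begin{gather*}
Q=2^{m^2},\qquad J=m^3,\qquad\sigma=Q^{-1/4},\qquad w=4^{-m},\\
T=Q(1-\alpha-\sigma w),\qquad\Phi(v)=Q^3(v^4+4^{-J}v^2).
\end{gather*}
Let $d_0=1$, and $d_j=2^{j-1}$ for $1\leq j\leq J$. Lemma \ref{lem:tame} provides slopes $\alpha_\pm$ and, with $X=d_jQ$, fractions $p_j/q_j$. We choose \emph{$q_0$ even and $q_1,\dots,q_J$ odd}. On $[0,1]$,
\[
\Lambda_j(\mu):=\frac{d_jT+p_j\mu}{q_j}=\Lambda(\mu)-\sigma w+O(Q^{-1/3}),
\]
and the error term is $o(\sigma w)$.

Choose points $\mu_0,\dots,\mu_J\in U_m$, at distance at least $Cw$ from each other and from the endpoints, with $C$ large. Around each $\mu_j$, replace $\Lambda$ by the broken line which leaves $\Lambda$ with slope $\alpha_-$, follows $\Lambda_j$ on $[\mu_j-2w,\mu_j+2w]$, and returns to $\Lambda$ with slope $\alpha_+$. The two connecting sides have horizontal length between $2w$ and $O(w)$. Round the four corners by convolution with $\varphi_w$, and then add
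\begin{equation}\label{bump}
\chi\Big(\frac{\mu-\mu_j}w\Big)\frac{d_j}{q_j}\Phi\Big(\frac{\mu-\mu_j}{q_j}\Big).
\end{equation}
This defines an even function $G$ with $G(1)=1$, and
\begin{equation}\label{model}
q_jG(\mu)-p_j\mu=d_j\Big(T+\Phi\Big(\frac{\mu-\mu_j}{q_j}\Big)\Big)\qquad\text{for }|\mu-\mu_j|\leq w.
\end{equation}
The $k$-th derivative of \eqref{bump} is $O_k(Q^{-2}w^{-k})$, and the whole modification in $U_m$ has $C^k$ norm $O_k(\sigma w^{-k})$. These norms are summable in $m$, so $G$ is smooth. If $\alpha$ is small and $m_0$ is large, $G$ is close to $1$ in $C^4$. By Appendix \ref{app:metrics}, it is the action function of a simple metric.

By \eqref{model}, the interval $[\mu_0-2^{-J},\mu_0+2^{-J}]$ is $(C2^{-4J},q_0)$-flat. Take $K=\{\frac14\leq a\leq\frac34\}$. Then \eqref{reslower} applies with $\lambda\simeq2^{3J}$, and it gives
\[
\|P_{\lambda,\lambda^{-1/3}}\|_K^2\gtrsim\lambda^{5/6}Q^{-1}\simeq\lambda^{\frac56-\frac1{3m}}.
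\]
So $\omega_K\geq5/12$. It remains to prove \eqref{weyl}; the equality $\omega_K=5/12$ then follows from \eqref{weylbound}.

We will use the following property. Each $U_m$ splits into $O(m^3)$ intervals, called \emph{pieces}, on which $G'$ is monotone, $|G'-\alpha|\leq\sigma$, and
\begin{equation}\label{design}
|G''|\gtrsim\dist(G',\cA).
\end{equation}
Here $\cA=\{\alpha_-,p_j/q_j,\alpha_+\}$ on the \emph{resonant} pieces $[\mu_j-3w,\mu_j+3w]$, and $\cA=\{\alpha_-,\alpha,\alpha_+\}$ on the others. This is clear on the straight parts. On a rounded corner, it follows from $\min(\int_{-1}^t\varphi,\int_t^1\varphi)\leq\varphi(t)$. It remains to check the support of \eqref{bump}. For $|\mu-\mu_j|\leq3w/2$, the function $G''$ is positive and increases away from $\mu_j$, so $|G'-p_j/q_j|\leq2wG''$. For $3w/2\leq|\mu-\mu_j|\leq5w/2$, the corner dominates \eqref{bump}, and $G''\simeq\sigma/w$.

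The rest of $[-1,1]$ consists of three intervals on which $G'$ is monotone and \eqref{design} holds with $\cA=\{\pm\alpha\}$. We treat them as nonresonant pieces, with $m=\sigma=1$.

\subsection{The Weyl remainder}

Let $\psi(x)=x-\lfloor x\rfloor-\frac12$ and $y_n=\lambda G(n/\lambda)+\frac12$. By Appendix \ref{app:weyl}, we must show that $\sum_{|n|\leq\lambda}\psi(y_n)=O(\lambda^{2/3})$. The intervals $\pm U_m$ with $2^m>\lambda^{1/3}$ account for $O(\lambda^{2/3})$ values of $n$, and we discard them. By symmetry, we need not consider the intervals $-U_m$.

Let $I$ be one of the remaining pieces, and let $H=m^5\lambda^{1/3}$. Note that $m\lesssim\log\lambda$. Errors of size $O(\lambda/H)$ for each piece are admissible, because $\sum m^3\cdot m^{-5}<\infty$. Set
\[
\cI(r,l)=\lambda\int_Ie\big(\lambda(rG(\mu)-l\mu)\big)d\mu .
\]
Formulas \eqref{vaaler} and \eqref{poisson} of Appendix \ref{app:weyl} give
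\begin{equation}\label{expansion}
\sum_{n\in\lambda I}\psi(y_n)=-\sum_{r,l}\frac{(-1)^r}{2i\pi r}\cI(r,l)+O\Big(\frac\lambda H+\frac1H\sum_{r,l}|\cI(r,l)|\Big),
\end{equation}
where the sums are over the integers with $1\leq|r|\leq H$ and $\dist(l,rG'(I))<1/2$.

\smallskip
\emph{The terms with $l/r\notin\cA$.} Let $d=\dist(l/r,\cA)$. On the interval where $|G'-l/r|\leq d/2$, we have $|G''|\gtrsim d$ by \eqref{design}, and we use the second derivative test. Elsewhere we use the first derivative test and the trivial bound. This gives $|\cI(r,l)|\lesssim\lambda^{1/2}\dist(l,r\cA)^{-1/2}$. For each $r$ there are $O(1+|r|\sigma)$ values of $l$. By Lemma \ref{lem:tame}(iii), these terms contribute to the two sums of \eqref{expansion}
\[
\lesssim\lambda^{1/2}\sum_{1\leq r\leq H}\frac1r\Big(1+(r\sigma)^{1/2}+\sum_{\beta\in\cA,\ r\beta\notin\Z}\|r\beta\|^{-1/2}\Big)
\lesssim\lambda^{1/2}\big(H^{1/4}+(H\sigma)^{1/2}\big)\lesssim\frac\lambda H .
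\]

\smallskip
\emph{The terms with $l/r\in\cA$.} They occur only on the resonant pieces, for $(r,l)=s(q_j,p_j)$ with $1\leq|s|\leq H/q_j$. Set
\[
\cM(x)=\lambda\int_\R e\big(x\lambda(T+\Phi(v))\big)dv .
\]
With $v=(\mu-\mu_j)/q_j$, formula \eqref{model} shows that the integrands of $\cI(sq_j,sp_j)$ and $q_j\cM(sd_j)$ agree for $|\mu-\mu_j|\leq w$. Outside this interval, both phases have a monotone derivative in $\mu$, of size $\gtrsim|s|\lambda Q^2w^3q_j^{-3}\geq|s|\lambda Qq_j^{-3}$. Hence
\[
\cI(sq_j,sp_j)=q_j\cM(sd_j)+O\big(q_j^3/(|s|Q)\big).
\]
These errors are present only if $q_j\leq H$, and they contribute $O(H^2/Q)=O(\lambda/H)$ to \eqref{expansion}. Next, the fourth and second derivative tests give
\begin{equation}\label{Mbound}
|\cM(x)|\lesssim\lambda\min\big((|x|\lambda Q^3)^{-1/4},\ 2^J(|x|\lambda Q^3)^{-1/2}\big).
\end{equation}
Since $d_j\simeq q_j/Q$, the first bound implies, whether or not $q_j\leq H$,
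\[
\frac{q_j}H\sum_{1\leq|s|\leq H/q_j}|\cM(sd_j)|+\sum_{|s|>H/q_j}\frac{|\cM(sd_j)|}{|s|}\lesssim\lambda^{3/4}(HQ^2)^{-1/4}\lesssim\frac\lambda H .
\]
So, up to an admissible error, the $j$-th resonant piece contributes
\begin{equation}\label{resterm}
-\sum_{s\neq0}\frac{(-1)^{sq_j}}{2i\pi s}\cM(sd_j).
\end{equation}

\smallskip
\emph{The cancellation.} Let $\cR(d)=-\sum_{s\neq0}\cM(sd)/(2i\pi s)$. Since $q_0$ is even, \eqref{resterm} equals $\cR(1)$ for $j=0$. For $j\geq1$, $q_j$ is odd, and separating the even values of $s$ shows that \eqref{resterm} equals $\cR(2^j)-\cR(2^{j-1})$. The sum over $0\leq j\leq J$ is therefore $\cR(2^J)$. The geometric mean of the two bounds in \eqref{Mbound}, with weights $2/3$ and $1/3$, gives
\[
|\cM(s2^J)|\lesssim\lambda^{2/3}|s|^{-1/3}Q^{-1}.
\]
Hence $\cR(2^J)=O(\lambda^{2/3}/Q)$, which is summable in $m$. This proves \eqref{weyl} and completes the proof of Theorem \ref{thm:weyl}.\qed

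\bigskip
\noindent{\bf\Large Appendices}

\appendix

\section{Metrics with a prescribed action function}\label{app:metrics}

Writing $a=\sin r$ with $r\in[0,\pi]$, as in \cite[Chapter 4]{Bes}, puts every simple metric in the form
\[
\big(1+\sin^2r\,\varpi(\cos r)\big)^2dr^2+\sin^2r\,d\theta^2,\qquad\varpi\in C^\infty([-1,1]).
\]
Conversely, this is a simple metric whenever $1+\sin^2r\,\varpi(\cos r)>0$. We use the $C^\infty$ topology on $\varpi$. Write the even part of $\varpi$ as $W(z^2)$, with $W$ smooth. The round metric has $G=1$, so
\[
G(\mu)=1+\Gamma(1-\mu^2),\qquad\Gamma(y)=\frac1\pi\int W(z^2)(y-z^2)_+^{1/2}dz=\frac y\pi\int_{-1}^1W(yz^2)\sqrt{1-z^2}\,dz .
\]
Thus $2\pi\Gamma'(y)=\int_0^yW(v)v^{-1/2}(y-v)^{-1/2}dv$. For any smooth $\Gamma$ with $\Gamma(0)=0$, this Abel equation has the smooth solution
\[
W(v)=\int_0^1\big(\Gamma'(vx)+2vx\Gamma''(vx)\big)(1-x)^{-1/2}dx .
\]
Hence every smooth even $G$ with $G(1)=1$, close enough to $1$ in $C^4$, is the action function of a simple metric.

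These formulas show that $G$ depends continuously on $\varpi$, so nondegeneracy is an open condition. Replacing $\varpi$ by $\varpi+t$ adds $t(1-\mu^2)/2$ to $G$. The new metric is nondegenerate exactly when $t$ is a regular value of $G''$. By Sard's theorem this holds for almost every $t$, which gives the density. Near a regular value $t\neq G''(1)$, the solutions $\mu(t)$ of $G''(\mu)=t$ are smooth and nonzero, and
\[
\frac d{dt}\big(G'(\mu(t))-t\mu(t)\big)=-\mu(t)\neq0 .
\]
So $\tau=2$ for almost every $t$. This proves Proposition \ref{prop:generic}, except for \eqref{weyl}, which is proved below.

\section{The Weyl remainder and exponential sums}\label{app:weyl}

Since $\lambda_{k,n}=\sqrt{F_2}(k+\frac12,n)+O(\langle k\rangle^{-1})$, the estimate \eqref{weyl} is equivalent to the same estimate for the counting function of the numbers $\sqrt{F_2}(k+\frac12,n)$, $|n|\leq k$. With $y_n=\lambda G(n/\lambda)+\frac12$, this counting function is
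\[
\sum_{|n|\leq\lambda}\big(\lfloor y_n\rfloor-|n|\big)=\sum_{|n|\leq\lambda}\big(\lambda G(n/\lambda)-|n|\big)-\sum_{|n|\leq\lambda}\psi(y_n).
\]
The Fourier transform of $(G-|\mu|)1_{[-1,1]}$ is $O(|\xi|^{-2})$, so by Poisson's formula the first sum on the right is $c\lambda^2+O(1)$. Thus \eqref{weyl} holds as soon as $\sum\psi(y_n)=O(\lambda^{2/3})$.

Van der Corput's theorem \cite{vdC} states that $\sum_{n\in J}\psi(f(n))=O(|J|\kappa^{1/3}+\kappa^{-1/2})$ if $|f''|\simeq\kappa\leq1$ on $J$. If $G''$ has no zero, this gives \eqref{weyl} at once. For a general nondegenerate metric, discard the $n$ within $\lambda^{2/3}$ of the set $\lambda\{G''=0\}$. Those at distance $\simeq Y$ from this set have $\kappa\simeq Y\lambda^{-2}$, and they contribute $O(Y^{4/3}\lambda^{-2/3}+\lambda Y^{-1/2})$. The sum over dyadic $Y$ is $O(\lambda^{2/3})$.

In Section 4 we also used three classical facts.
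\begin{itemize}
\item Vaaler's approximation of $\psi$ \cite{Vaa} implies that, for any $X$ real numbers $y_n$ and any $H\geq1$,
\begin{equation}\label{vaaler}
\sum_n\psi(y_n)=-\sum_{1\leq|r|\leq H}\frac{S_r}{2i\pi r}+O\Big(\frac XH+\frac1H\sum_{1\leq r\leq H}|S_r|\Big),\qquad S_r=\sum_ne(ry_n).
\end{equation}
\item If $f'$ is continuous and monotone on $J$, then \cite[Lemma 4.7]{Tit}
\begin{equation}\label{poisson}
\sum_{n\in J}e(f(n))=\sum_{\dist(l,f'(J))<1/2}\int_Je(f(x)-lx)dx+O\big(\log(2+|f'(J)|)\big).
\end{equation}
\item The $k$-th derivative test: if $|f^{(k)}|\geq\kappa$ on $J$, and $f'$ is monotone when $k=1$, then $\int_Je(f(x))dx=O_k(\kappa^{-1/k})$.
\end{itemize}

\end{document}
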